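\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\begin{document}
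\title[A short proof for $\ell^q$-coarsely embeddable spaces]{A short proof of the $\ell^p$-coarse Baum--Connes conjecture for $\ell^q$-coarsely embeddable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Xie, Yu and Zhu that bounded geometry spaces coarsely embeddable into $\ell^q$ satisfy the $\ell^p$-coarse Baum--Connes conjecture, for all $p,q\in[1,\infty)$. Tridiagonal matrices replace the Bott--Dirac operator, and one Eilenberg swindle replaces the twisted assembly map.
\end{abstract}
\maketitle

\section{Introduction}

An elliptic operator on a complete non-compact manifold is usually not Fredholm, but it has a higher index in the $K$-theory of the Roe algebra. For the Dirac operator, this index obstructs uniformly positive scalar curvature \cite{WY}. The coarse Baum--Connes conjecture predicts that the $K$-theory in question can be computed from local data. Let $X$ be a discrete metric space with bounded geometry, which means that balls of any given radius have uniformly bounded cardinality. The conjecture asserts that the assembly map, from the limit of the $K$-homology groups of the Rips complexes of $X$ to $K_*(C^*(X))$, is bijective. It is false for certain expanders \cite{HLS}, so some geometric hypothesis is needed.

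A map $f\colon X\to\ell^q$ is a \emph{coarse embedding} if $\|f(x)-f(y)\|_q$ is bounded above and below by non-decreasing functions of $d(x,y)$ that tend to infinity. Yu proved the conjecture for spaces that admit such a map with $q=2$ \cite{Yu00}. For general $q$, Kasparov and Yu obtained the Novikov conjecture for groups that admit one \cite{KY}, and Chen, Wang and Yu obtained injectivity of the coarse assembly map \cite{CWY}. Bijectivity is due to Wang, Xie, Yu and Zhu.

\begin{theorem}[\cite{WXYZ}]\label{thm:two}
The coarse Baum--Connes conjecture is true for every discrete metric space of bounded geometry that admits a coarse embedding into $\ell^q$, where $1\leq q<\infty$.
\end{theorem}

Roe algebras can also be formed on $\ell^p$-spaces. Zhang and Zhou proved the resulting conjecture for spaces of finite asymptotic dimension \cite{ZZ}, and Chung and Nowak found counterexamples among expanders \cite{CN}. The version in \cite{WXYZ} uses Hilbert-space-valued $\ell^p$-spaces and is recalled below as Conjecture \ref{conj:main}. The main theorem of that paper is the following, and Theorem \ref{thm:two} is its case $p=2$.

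\begin{theorem}[\cite{WXYZ}]\label{thm:main}
Let $p,q\in[1,\infty)$. The $\ell^p$-coarse Baum--Connes conjecture is true for every discrete metric space of bounded geometry that admits a coarse embedding into $\ell^q$.
\end{theorem}

The only proof we know of is that of \cite{WXYZ}. It follows the scheme of \cite[Chapter 12]{WY} and has since been extended to ideals of Roe algebras \cite{GLW}. One first develops the Fredholm theory and functional calculus of an unbounded Bott--Dirac operator. One then builds twisted Roe and localization algebras, with maps into and out of their $K$-theory, and proves the twisted conjecture by cutting and pasting along balls in $\ell^q$. Grothendieck's inequality is used for $p\neq2$, and an embedding theorem of Nowak for $q<2$.

The proof given here uses none of these tools and treats all $p$ and $q$ at once. We must kill the class of a path $u(t)$ of invertible operators which starts at $1$ and whose propagation tends to zero. Tensoring with a virtual vector space of dimension one, built from the resolvents of bounded operators on a lattice, turns $u$ into a two-parameter family $U(s,t)$. Each coordinate now has two positions in the Rips complex: its original position $z$, and a position $\nu$ read off from the lattice. Propagation measured by $z$ is small for large $t$, and propagation measured by $\nu$ is small for large $s$. If we place the coordinate at about
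\[
\frac{tz+s\nu}{t+s},
\]
the propagation is small whenever $s+t$ is large. Since $U(s,0)=1$, an Eilenberg swindle then kills the class. Apart from the basic $K$-theory of Banach algebras, the only result we quote is the Kahane--Khintchine inequality.

Several ingredients have earlier sources. The obstruction algebra and the use of time-delay swindles in it go back to Yu \cite{Yu97,Yu98}. The reduction to finite pieces, and twisting by an index-one family centered at $f(x)$, are as in \cite{Yu00,WY,WXYZ}. The signed power in Section \ref{sec:lattice} comes from the Mazur map used in \cite{KY,WXYZ}. Our tridiagonal matrix is a Su--Schrieffer--Heeger chain with a domain wall \cite{SSH}, and its tensor products are related to the operators on trees and cube complexes in \cite{JV,BGH}. Gaining control by tensoring with a complex of Euler characteristic one is the transfer method of Farrell and Jones; see \cite{BLR}. What we add is the lattice estimate of Proposition \ref{prop:lattice} and its combination with the vanishing criterion of Proposition \ref{prop:vanish}.

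The paper has two further sections. Section \ref{sec:criterion} states the conjecture and proves the vanishing criterion, without using any embedding. Section \ref{sec:embed} constructs the lattice operators and proves Theorem \ref{thm:main}.

\section{A vanishing criterion for the $\ell^p$-obstruction groups}\label{sec:criterion}

In this section, $X$ is any discrete metric space with bounded geometry and $p\in[1,\infty)$ is fixed. We write $\N=\{0,1,2,\dots\}$. Bott periodicity, the six-term sequence and continuity of $K$-theory for Banach algebras are used freely \cite{Bl}. So is the following consequence of H\"older's inequality, which we call the \emph{Schur bound}: an operator matrix on an $\ell^p$-sum with at most $m$ non-zero entries in each row and column, each of norm at most $c$, has norm at most $mc$.

\subsection{$\ell^p$-Roe algebras and obstruction algebras}
We begin with the definitions, in a form adapted to the proof.

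A point of the Rips complex $P_r=P_r(X)$ is a probability measure on $X$ whose support has diameter at most $r$. For finitely supported measures, $\|z-z'\|$ denotes the supremum norm, and $\diam(z,z',\dots)$ is the diameter of the union of the supports. The complex $P_r$ has its usual metric, which is spherical at small scales and coarsely equivalent to that of $X$. All we need is that the distance from $z$ to $z'$ stays bounded exactly when $\diam(z,z')$ does, and tends to zero exactly when $\|z-z'\|$ does.

Let $Z$ be the countable set of finitely supported probability measures on $X$ with rational weights. Let $H$ be a separable infinite dimensional Hilbert space, and put
\[
M=\ell^p(Z\times\N,H).
\]
An operator on $M$ \emph{links} $z$ to $z'$ if the $(z,z')$ entry of its $Z$-by-$Z$ matrix is non-zero. Since $p<\infty$, a product $TT'$ links $z$ to $z'$ only if $T$ links $z$ to some $z''$ that $T'$ links to $z'$. For $Y\subset X$, let $\pi_Y$ be the projection onto the summands with $\supp z\subset Y$. An operator $T$ is \emph{locally compact} if $\pi_YT$ and $T\pi_Y$ are compact for all finite $Y$.

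\begin{definition}
The algebra $C^p(P_r)$ is the norm closure of the locally compact operators $T$ such that, for some $S$,
\begin{equation}\label{eq:link}
T\text{ links }z\text{ to }z'\quad\Longrightarrow\quad z,z'\in P_r\ \text{ and }\ \diam(z,z')\leq S.
\end{equation}
A bounded, uniformly continuous path $(T(t))_{t\geq0}$ of locally compact operators is \emph{controlled} if \eqref{eq:link} holds with one $S$ for all $t$, and there is a function $\eta(t)\to0$ such that $\|z-z'\|\leq\eta(t)$ whenever $T(t)$ links $z$ to $z'$. The algebra $C^p_L(P_r)$ is the closure of the controlled paths in the supremum norm.
\end{definition}

These are the algebras of \cite[Section 3.1]{WXYZ} for the dense set $Z\cap P_r$. A common $S$ is not required there, but piecewise linear interpolation in $t$ shows that the closure is the same. As usual, the groups $K_*(C^p(P_r))$ are all identified with $K_*(C^p(X))$.

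\begin{conjecture}[$\ell^p$-coarse Baum--Connes conjecture]\label{conj:main}
Evaluation at $t=0$ induces an isomorphism $\lim_{r\to\infty}K_*(C^p_L(P_r))\to K_*(C^p(X))$.
\end{conjecture}

Evaluation maps $C^p_L(P_r)$ onto $C^p(P_r)$. Its kernel is the \emph{obstruction algebra} $\cO_r=\cO_r(X)$, which is the closure of the controlled paths with $T(0)=0$. By the six-term sequence, the conjecture is equivalent to
\begin{equation}\label{eq:goal}
\lim_{r\to\infty}K_*(\cO_r(X))=0.
\end{equation}

Let $T\in\cO_r$, and let $V$ be a bounded, uniformly continuous path of operators that are diagonal over $Z$. Then
\begin{equation}\label{eq:flip}
[1+TV]=[1+VT]\quad\text{in }K_1(\cO_r)
\end{equation}
if either element is invertible, because $\begin{psmallmatrix}1&0\\-V&1\end{psmallmatrix}$ conjugates $\begin{psmallmatrix}1&T\\0&1+VT\end{psmallmatrix}$ to $\begin{psmallmatrix}1+TV&T\\0&1\end{psmallmatrix}$. Replacing $M$ by a countable $\ell^p$-sum of copies of $M$, or $H$ by $H\otimes F$ for a separable Hilbert space $F$, gives a space isometric to $M$ diagonally over $Z$. We make these identifications silently. By \eqref{eq:flip}, they do not affect $K_1$-classes, and neither does the inclusion of a corner. In particular, every class in $K_1(\cO_r)$ has the form $[1+a]$ with $a\in\cO_r$ controlled.

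\subsection{Reduction to sparse spaces}\label{sec:sparse}
In this subsection, we make two standard reductions; compare \cite[Section 12.5]{WY}. The \emph{$R$-components} of a space are the classes of the equivalence relation generated by $d(x,y)\leq R$. Call a space \emph{sparse} if its $R$-components are finite for every $R$.

\begin{lemma}\label{lem:sparse}
If \eqref{eq:goal} holds for all sparse subspaces of $X$, then it holds for $X$.
\end{lemma}
\begin{proof}
Fix $x_0\in X$. Let $Y$ and $Y'$ be the sets on which $\lfloor d(x,x_0)^{1/2}\rfloor$ is even and odd, and let $Y_k$ and $Y_k'$ be their $k$-neighborhoods. Each neighborhood misses arbitrarily wide and distant annuli about $x_0$. Hence $Y_k$, $Y_k'$ and $Y_k\cap Y_k'$ are sparse.

The closure $I_r$ of $\bigcup_k\cO_r(Y_k)$ is an ideal of $\cO_r$, and it consists of the $T$ with $\pi_{Y_k}T\pi_{Y_k}\to T$. Define $I_r'$ in the same way. Since $\pi_{Y_k}\pi_{Y_k'}=\pi_{Y_k\cap Y_k'}$, the ideal $I_r\cap I_r'$ is the closure of $\bigcup_k\cO_r(Y_k\cap Y_k')$. By hypothesis and continuity, the $K$-theory of each of these three ideals vanishes in the limit over $r$.

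For $k\geq r$, every simplex of $P_r$ lies in $Y_k$ or in $Y'$. So the decomposition $T=\pi_{Y_k}T+(1-\pi_{Y_k})T$ gives $\cO_r=I_r+I_r'$, and $\cO_r/I_r\cong I_r'/(I_r\cap I_r')$. Now apply the six-term sequence twice.
\end{proof}

The second reduction is to $K_1$. There is a natural isomorphism
\[
K_1(C(S^1,\cO_r))\cong K_1(\cO_r)\oplus K_0(\cO_r).
\]
From now on, we therefore write $\cO_r$ for $C(S^1,\cO_r)$ and consider only $K_1$. Thus paths and families of operators depend on an extra parameter in $S^1$, and all bounds, continuity conditions and support conditions are uniform in it. None of our constructions acts on this parameter, so we omit it from the notation.

\subsection{An Eilenberg swindle for two-parameter families}
In this subsection, we prove the vanishing criterion. Fix $r,\rho>0$, a countable set $\Sigma$, and maps
\[
\nu_k\colon\Sigma\to P_\rho,\qquad k\in\N.
\]
Replace $H$ by $H\otimes\ell^2(\Sigma)$. Operators on $M$ then have matrices indexed by $Z\times\Sigma$, and we use the word ``links'' accordingly.

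\begin{definition}\label{def:adm}
A bounded, uniformly continuous family $(A(s,t))_{s,t\geq0}$ of locally compact operators with $A(s,0)=0$ is \emph{admissible} if there are a number $S$ and a bounded function $\eta$ tending to zero at infinity with the following property. If $l\in\N$, $s\in[l,l+1]$, $k,k'\in\{l,l+1\}$, and $A(s,t)$ links $(z,\sigma)$ to $(z',\sigma')$, then
\begin{enumerate}
\item $z,z'\in P_r$ and $\diam(z,z',\nu_k(\sigma),\nu_{k'}(\sigma'))\leq S$,
\item $\|z-z'\|\leq\eta(t)$, and
\item $\|\nu_k(\sigma)-\nu_{k'}(\sigma')\|\leq\eta(l)$.
\end{enumerate}
By the triangle inequality, the admissible families form an algebra. Let $\cD$ be its closure in the supremum norm.
\end{definition}

\begin{proposition}\label{prop:vanish}
If $U\in1+\cD$ is invertible in $1+\cD$, then the class of $U(0,\cdot)$ in $K_1(\cO_r)$ vanishes in $K_1(\cO_S)$ for some $S\geq r$.
\end{proposition}
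\begin{proof}
Let $D$ bound the cardinality of the $\rho$-balls of $X$, and put $m=4\cdot11^D$. After a small perturbation, $U=1+A$ with $A$ admissible. Choose an admissible $A'$ with
\begin{equation}\label{eq:quasi}
\|A+A'+AA'\|\leq\frac1{2m},\qquad \|A+A'+A'A\|\leq\frac1{2m}.
\end{equation}
Take $S\geq r$ and $\eta$ that work for $A,A',AA'$ and $A'A$. Below, $T$ denotes any linear combination of these four families.

\smallskip\noindent\emph{Step 1: rounding.}
The class of $U(s,\cdot)$ does not depend on $s$, so we may shift $s$ and $k$ by the same large integer. After doing so, we can choose slowly growing integers $5D<j_0\leq j_1\leq\cdots$, with $j_l\to\infty$ and $j_{l+1}\leq2j_l$, such that the left side of (3) is at most $1/j_{l+1}$.

Round each weight of $\nu_k(\sigma)$ up or down to a multiple of $1/j_k$, keeping zero weights zero and the total equal to one. For $b\in Z$, let $\chi_{k,b}$ be the projection of $M$ onto the coordinates $\sigma$ for which the rounded measure is $b$. If $s,k,k'$ are as in Definition \ref{def:adm} and $\chi_{k,b}T(s,t)\chi_{k',b'}$ links $z$ to $z'$, then
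\begin{equation}\label{eq:round}
\diam(z,z',b,b')\leq S,\qquad \|b-b'\|\leq\frac1{j_k}+\frac1{j_{k'}}+\frac1{j_{l+1}}\leq\frac5{j_{l+1}}.
\end{equation}
For given $k,k'$ and $b$, at most $11^D$ measures $b'$ occur in this way. Indeed, $b$ gives some point weight at least $1/D>5/j_{l+1}$. That point lies in $\supp b'$, so $b'$ is supported in the $\rho$-ball about it, and each weight of $b'$ has at most $11$ possible values. The same count holds with $b$ and $b'$ exchanged.

\smallskip\noindent\emph{Step 2: moving the coordinates.}
Let $\iota\colon\N^2\times Z^2\times\N\to\N$ be injective. For each index $I=(k,n,b)\in\N^2\times Z$, let $J_I\colon M\to M$ be the isometry induced by the injection
\[
(z,i)\longmapsto\Big(\frac{(n+1)z+kb}{n+k+1},\ \iota(k,n,b,z,i)\Big)
\]
of $Z\times\N$ into itself. Let $J_I^\dagger$ be its left inverse that vanishes on the other coordinates. Different $J_I$ have ranges on disjoint sets of coordinates. Let $\alpha(\tau)=\cos(\pi\tau/2)$ for $|\tau|\leq1$, and $\alpha(\tau)=0$ otherwise. Put $\alpha_I=\alpha(s-k)\alpha(t-n)$ and $\chi_I=\chi_{k,b}$, so that $\sum_I\alpha_I^2\chi_I=1$ strongly. Define
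\[
\widehat T(s,t)=\sum_{I,I'}\alpha_I\alpha_{I'}\,J_I\,\chi_I\,T(s,t)\,\chi_{I'}\,J_{I'}^\dagger .
\]
On each unit square with integer corners, only two values of $k$ and two values of $n$ contribute. By Step 1, the entries of this matrix then lie in a fixed pattern with at most $m$ places in each row and column. The Schur bound shows that $\|\widehat T\|\leq m\|T\|$ and, since $\alpha$ is Lipschitz, that $\widehat T$ is uniformly continuous. Multiplying the matrices gives $\widehat A\,\widehat{A'}=\widehat{AA'}$ and $\widehat{A'}\widehat A=\widehat{A'A}$. So by \eqref{eq:quasi},
\begin{equation}\label{eq:half}
\|(1+\widehat A)(1+\widehat{A'})-1\|\leq\tfrac12,\qquad\|(1+\widehat{A'})(1+\widehat A)-1\|\leq\tfrac12 .
\end{equation}
Each $\widehat T(s,t)$ is locally compact, because by \eqref{eq:round} only finitely many terms contribute over a finite subset of $X$, and each of them is locally compact.

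Suppose that $\widehat T(s,t)$ links $c$ to $c'$. Then $c=(1-\mu)z+\mu b$ with $\mu=k/(n+k+1)$, and likewise for $c'$, where \eqref{eq:round} holds. Hence $\diam(c,c')\leq S$. Since $|k-k'|\leq1$ and $|n-n'|\leq1$, we have $|\mu-\mu'|\leq1/(n+k+1)$. Therefore
\begin{equation}\label{eq:key}
\begin{split}
\|c-c'\|&\leq(1-\mu)\|z-z'\|+\mu\|b-b'\|+|\mu-\mu'|\\
&\leq\frac{(n+1)\eta(t)+5k/j_k+1}{n+k+1}.
\end{split}
\end{equation}
Here $|k-s|<1$ and $|n-t|<1$, so \emph{this bound tends to zero as $s+t\to\infty$}.

Next we check that the class at $s=0$ has not changed. There only $k=0$ contributes, and the corresponding $J_I$ are diagonal over $Z$. Let $Q$ be the projection onto the coordinates $(z,\sigma)$ with $\diam(z,\nu_0(\sigma))\leq S$. With $s=0$, put
\[
V=\sum_I\alpha_IJ_I\chi_IQ,\qquad W=\sum_I\alpha_IQ\chi_IJ_I^\dagger.
\]
The number of terms that contribute over any one $z$ is uniformly bounded. So $V$ and $W$ are bounded, uniformly continuous paths, diagonal over $Z$, and $WV=Q$. We have $\widehat A(0,\cdot)=VA(0,\cdot)W$ and $A(0,\cdot)WV=A(0,\cdot)$. By \eqref{eq:flip}, $[1+\widehat A(0,\cdot)]=[U(0,\cdot)]$.

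\smallskip\noindent\emph{Step 3: the swindle.}
Extend $\widehat A(s,t)$ by zero to $t<0$. For $\lambda\in[0,1]$, define on $\ell^p(\N,M)$ the operator
\[
G^\lambda(t)=1+\bigoplus_{l\in\N}\widehat A(l+\lambda,\ t-l-\lambda).
\]
For each $t$ only finitely many summands are non-zero, and for $t=0$ none are. In every summand, the two arguments add up to $t$. So \eqref{eq:key} shows that $G^\lambda-1$ is a controlled path in $\cO_S$. It depends continuously on $\lambda$, since $\widehat A$ is uniformly continuous. By \eqref{eq:half} and the same construction for $A'$, each $G^\lambda$ is invertible in $1+\cO_S$. Finally $G^0=(1+\widehat A(0,\cdot))\oplus G^1$. Hence $[G^1]=[G^0]=[U(0,\cdot)]+[G^1]$ in $K_1(\cO_S)$.
\end{proof}

\section{The conjecture for $\ell^q$-coarsely embeddable spaces}\label{sec:embed}

In this section, we show that for a sparse space with a coarse embedding into $\ell^q$, Proposition \ref{prop:vanish} applies to every class in $K_1(\cO_r)$.

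\subsection{$\ell^q$-lattice operators}\label{sec:lattice}
We first construct the substitute for the Bott--Dirac operator. Put
\[
\phi(\tau)=\sgn(\tau)\min(|\tau|,1)^{q/2}.
\]
For $v\in\R$ and an integer $k\geq1$, let $L_{v,k}$ be the symmetric matrix on $\ell^2(\Z)$ whose $(j,j+1)$ and $(j+1,j)$ entries are
\[
\beta_j=\tfrac12\big(1-(-1)^j\phi(j/k-v)\big),
\]
and whose other entries are zero. It anticommutes with $\gamma_1=\diag((-1)^j)$. For $v\in\R^N$, define on $\ell^2(\Z^N)$ the operators
\[
B_{v,k}=\sum_{i=1}^N\gamma_1^{\otimes(i-1)}\otimes L_{v_i,k}\otimes1^{\otimes(N-i)},\qquad\gamma=\gamma_1^{\otimes N},\qquad\Gamma_\pm=\frac{1\pm\gamma}2 .
\]
The operator $B_{v,k}$ is self-adjoint, has norm at most $2N$, and has non-zero entries only between neighboring lattice points. Its $N$ summands anticommute with each other and with $\gamma$.

Given $\eps>0$, put
\[
\kappa^\lambda_{v,k}=\ii\eps(\lambda B_{v,k}+\ii\eps)^{-1}\gamma\quad(0\leq\lambda\leq1),\qquad\kappa_{v,k}=\kappa^1_{v,k}.
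\]
Since $\Gamma_+B_{v,k}=B_{v,k}\Gamma_-$, we have the familiar formula for a graph projection,
\begin{equation}\label{eq:graph}
\Gamma_-+\kappa^\lambda_{v,k}=(\lambda B_{v,k}+\ii\eps)^{-1}\,\Gamma_+\,(\lambda B_{v,k}+\ii\eps).
\end{equation}
This is an idempotent of norm at most $2$, and it equals $\Gamma_+$ when $\lambda=0$. Finally, let $\psi_{v,k}$ be the projection onto the finitely many $\sigma\in\Z^N$ with $\|\sigma/k-v\|_q\leq1$.

\begin{proposition}\label{prop:lattice}
For every $\eps>0$ there is $\theta>0$, depending only on $\eps$ and $q$, with the following property. For every $N$ and every finite set $Y\subset\R^N$, the statements below hold for all sufficiently large $k$ and all $v,v'\in Y$.
\begin{enumerate}
\item If $\|v-v'\|_q\leq\theta$, then $\|\kappa^\lambda_{v,k}-\kappa^\lambda_{v',k}\|\leq\eps$ for all $\lambda\in[0,1]$.
\item $\|\kappa_{v,k}-\psi_{v,k}\kappa_{v,k}\psi_{v,k}\|\leq2\eps$.
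\item $\|\kappa_{v,k}-\kappa_{v,k+1}\|\leq\eps$.
\item If $m$ is large enough, depending on $k$ and $Y$, then the projection $\Pi$ onto $\{-2m,\dots,2m\}^N$ commutes with $B_{v,k}$, and $\rank\Pi\Gamma_+=\rank\Pi\Gamma_-+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
There is a constant $C=C(\eps,q)$ such that
\begin{equation}\label{eq:scalar}
|\phi(\tau)-\phi(\tau')|^2\leq\eps^2\phi(\tau)^2+C|\tau-\tau'|^q\qquad(\tau,\tau'\in\R).
\end{equation}
To see this, choose $c\in(0,1)$ with $|(1\pm c)^{q/2}-1|\leq\eps$. If $|\tau-\tau'|\leq c|\tau|$, the first term on the right suffices. Otherwise $|\tau|,|\tau'|\leq2|\tau-\tau'|/c$, and the second term suffices with $C=4(2/c)^q$. Define $\theta$ by $C\theta^q=\eps^4/2$.

We drop the subscript $k$, and write $o(1)$ for quantities that tend to zero as $k\to\infty$, uniformly in $j$, with $N$ and $Y$ fixed. Let $L$ be a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\beta_j\in[-1,1]$ such that $\beta_{j+2}=\beta_j+o(1)$. Row $j$ of $L^2$ has diagonal entry $\beta_{j-1}^2+\beta_j^2$ and two further entries, both equal to $\beta_{j-1}\beta_j+o(1)$. The inequality $2|\xi_j\xi_{j+2}|\leq|\xi_j|^2+|\xi_{j+2}|^2$ therefore gives
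\[
\diag\big((|\beta_{j-1}|-|\beta_j|)^2\big)-o(1)\leq L^2\leq\diag\big((|\beta_{j-1}|+|\beta_j|)^2\big)+o(1).
\]
As $\phi$ is uniformly continuous, this applies to $L_v$ and to $L_v-L_{v'}$ for $v,v'\in\R$. Writing $\Phi_v=\diag(\phi(j/k-v))$ and using \eqref{eq:scalar}, we get
\begin{gather*}
L_v^2\geq\Phi_v^2-o(1),\\
(L_v-L_{v'})^2\leq(\Phi_v-\Phi_{v'})^2+o(1)\leq\eps^2L_v^2+C|v-v'|^q+o(1).
\end{gather*}

Now let $v,v'\in Y$. The square of a sum of anticommuting operators is the sum of their squares. Summing over the coordinates, we obtain
\begin{gather*}
B_v^2\geq\diag\Big(\sum_i\min(|\sigma_i/k-v_i|,1)^q\Big)-o(1)\geq1-\psi_v-o(1),\\
(B_v-B_{v'})^2\leq\eps^2B_v^2+C\|v-v'\|_q^q+o(1).
\end{gather*}

If $\|v-v'\|_q\leq\theta$ and $k$ is large, the second line gives
\[
\lambda^2(B_v-B_{v'})^2\leq\eps^2(\lambda^2B_v^2+\eps^2)\qquad(0\leq\lambda\leq1).
\]
That is, $\|\lambda(B_v-B_{v'})(\lambda B_v+\ii\eps)^{-1}\|\leq\eps$. The resolvent identity now proves (1).

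For large $k$, the first line gives $1-\psi_v\leq B_v^2+\eps^2$. That is, $\|(1-\psi_v)(B_v\pm\ii\eps)^{-1}\|\leq1$. So both $(1-\psi_v)\kappa_v$ and $\kappa_v(1-\psi_v)$ have norm at most $\eps$, which proves (2).

The numbers $\phi(j/k-v_i)$ and $\phi(j/(k+1)-v_i)$ agree unless $|j|\leq(k+1)(|v_i|+1)$. In that range, their arguments differ by at most $(|v_i|+1)/k$. Hence $\|B_{v,k}-B_{v,k+1}\|\to0$, which proves (3).

For large $m$ we have $\beta_{2m}=\beta_{-2m-1}=0$ in every coordinate, so $\Pi$ commutes with $B_v$. The trace of $\Pi\gamma$ is $\big(\sum_{|j|\leq2m}(-1)^j\big)^N=1$, which proves (4).
\end{proof}

\subsection{Flat fields of idempotents}\label{sec:flat}
In this subsection, we tensor an invertible path with slowly varying idempotents. Let $F$ be a separable Hilbert space. The following lemma is classical, and we prove it by the randomization argument of Marcinkiewicz and Zygmund.

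\begin{lemma}\label{lem:amplify}
There is a constant $C_p$ such that, for every bounded operator $T$ on $\ell^p(Z\times\N,H)$, the operator $T\otimes1$ on $\ell^p(Z\times\N,H\otimes F)$ has norm at most $C_p\|T\|$.
\end{lemma}
\begin{proof}
Let $\omega_j$ be independent random signs. For vectors $h_j$ in a Hilbert space, the Kahane--Khintchine inequality \cite[Theorem 1.e.13]{LT} says that $\mathbb E\|\sum_j\omega_jh_j\|^p$ and $(\sum_j\|h_j\|^2)^{p/2}$ are comparable, with constants depending only on $p$. Sum this over $Z\times\N$. For $\xi_j\in\ell^p(Z\times\N,H)$ and orthonormal $\delta_j\in F$, it follows that $\|\sum_j\xi_j\otimes\delta_j\|^p$ is comparable to $\mathbb E\|\sum_j\omega_j\xi_j\|^p$. Replacing each $\xi_j$ by $T\xi_j$ multiplies the latter by at most $\|T\|^p$.
\end{proof}

We write $T$ for $T\otimes1$. From now on, $X$ is sparse. Fix an invertible $u=1+a$ with $a\in\cO_r$ controlled, and write $u^{-1}=1+a'$ with $a'\in\cO_r$. Choose $R$ such that $\diam(z,z')\leq R$ whenever some $a(t)$ links $z$ to $z'$. Let $X_n$ be the $R$-components of $X$. They are finite.

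Choose a point $x(z)\in\supp z$ for each $z\in Z$. A \emph{field} is a bounded family $e=(e_x)_{x\in X}$ of operators on $F$. It acts on $\ell^p(Z\times\N,H\otimes F)$ by $1\otimes e_{x(z)}$ over $z$. We say that $e$ has \emph{finite rank} if every $e_x$ does, with no uniform bound required. In that case $Te\in\cO_r$ for all $T\in\cO_r$.

\begin{definition}
Given $\eps\in(0,1)$, a field $e$ is \emph{flat} if each $e_x$ is an idempotent of norm at most $2$, and $\|e_x-e_y\|\leq\eps$ whenever $d(x,y)\leq R$.
\end{definition}

\begin{lemma}\label{lem:invert}
There is $\eps>0$ such that, for every $F$ and every field $e$ within $4\eps$ of a flat field, both $(1+ae)(1+a'e)$ and $(1+a'e)(1+ae)$ are within $1/2$ of $1$.
\end{lemma}
\begin{proof}
The implied constants below do not depend on $F$ or $e$. Use the map $z\mapsto x(z)$ to write operators as $X$-by-$X$ matrices. The entries of $[a,e]$ are $a_{xy}\otimes(e_y-e_x)$, and they vanish for $d(x,y)>R$. By Lemma \ref{lem:amplify} and the Schur bound, $[a,e]=O(\eps)$. Hence $[a',e]=-u^{-1}[a,e]u^{-1}=O(\eps)$. Since also $e^2-e=O(\eps)$,
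\[
(1+ae)(1+a'e)=1+(a+a'+aa')e+O(\eps)=1+O(\eps).
\]
The other product is treated in the same way.
\end{proof}

Fix such an $\eps$. A finite rank field $e$ within $4\eps$ of a flat field defines a class
\[
\langle e\rangle=[1+ae]\in K_1(\cO_r).
\]
This class is additive under direct sums, and equals $[u]$ for a constant rank one projection. By a linear homotopy, $\langle e\rangle=\langle e'\rangle$ if $e$ is flat and $\|e-e'\|\leq4\eps$. Fields that are constant on each $X_n$ commute with $a$ and $a'$. So by \eqref{eq:flip}, conjugating $e$ by such a field of isometries does not change $\langle e\rangle$.

\begin{lemma}\label{lem:class}\leavevmode
\begin{enumerate}
\item Let $e,e'$ be fields of finite rank orthogonal projections that are constant on each $X_n$. If $\rank e_x=\rank e'_x+1$ for all $x$, then $\langle e\rangle-\langle e'\rangle=[u]$.
\item Let $e^\lambda$, $\lambda\in[0,1]$, be flat fields of finite rank. If $\lambda\mapsto e^\lambda_x$ is norm continuous for each $x$, then $\langle e^0\rangle=\langle e^1\rangle$.
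\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $e$ is conjugate on each $X_n$ to the direct sum of $e'$ and a fixed rank one projection.

For (2), we use the standard telescoping trick. Since $X_n$ is finite, there is $m_n$ with $\|e_x^{i/m_n}-e_x^{(i+1)/m_n}\|\leq\eps$ for all $x\in X_n$ and $0\leq i<m_n$. Put $E_x=\bigoplus_{0<i<m_n}e_x^{i/m_n}$ for $x\in X_n$. Extended by zero, this is a flat field of finite rank on $F\otimes\ell^2(\N)$. The flat fields $(e_x^0\oplus E_x)$ and $(E_x\oplus e_x^1)$ are within $\eps$ of each other, summand by summand. Hence $\langle e^0\rangle+\langle E\rangle=\langle E\rangle+\langle e^1\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We now combine the lattice operators with the vanishing criterion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses pass to subspaces. By Section \ref{sec:sparse}, we may therefore assume that $X$ is sparse, and it suffices to show that each $[u]\in K_1(\cO_r)$ vanishes in some $K_1(\cO_S)$. Take $a,a',R,X_n$ and $\eps$ as in Section \ref{sec:flat}, and $\theta$ as in Proposition \ref{prop:lattice}.

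\smallskip\noindent\emph{Step 1: the family $U$.}
We may take $\ell^q$ to be real. Multiply the coarse embedding $f$ by a small positive constant, so that $\|f(x)-f(y)\|_q\leq\theta$ whenever $d(x,y)\leq R$. Choose $\rho$ such that $\|f(x)-f(y)\|_q\leq8$ implies $d(x,y)\leq\rho$. For each $n$, make the following choices in order.
\begin{itemize}
\item Let $f_n\colon X_n\to\R^{N_n}$ consist of the first $N_n$ coordinates of $f$, with $N_n$ so large that $\|f-f_n\|_q\leq1$ on $X_n$. Put $c_n=1+\max_{x\in X_n}\|f_n(x)\|_q$.
\item Let $g_n$ be a polynomial within $\eps$ of $\tau\mapsto\ii\eps/(\tau+\ii\eps)$ on $[-2N_n,2N_n]$.
\item Let $k_n\geq(2c_n+\deg g_n)^2$ be an integer such that Proposition \ref{prop:lattice} holds for $Y=f_n(X_n)$ and all $k\geq k_n$.
\end{itemize}
Put $\Sigma=\bigsqcup_n\Z^{N_n}$ and $F=\ell^2(\Sigma)$. The operators $\Gamma_\pm$ act on every summand of $F$ and define constant fields. For $k\in\N$ and $x\in X_n$, write $v=f_n(x)$ and $\bar k=k_n+k$, and put
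\[
\kappa_x^\lambda(k)=\kappa^\lambda_{v,\bar k},\qquad \zeta_x(k)=\psi_{v,\bar k}\,g_n(B_{v,\bar k})\,\gamma\,\psi_{v,\bar k}.
\]
These act on the $n$th summand of $F$ and are extended by zero. Define the finite rank field $\zeta(s)$ for real $s\geq0$ by linear interpolation.

By \eqref{eq:graph} and part (1) of Proposition \ref{prop:lattice}, the fields $\Gamma_-+\kappa^\lambda(k)$ are flat. By parts (2) and (3),
\begin{equation}\label{eq:near}
\|\zeta(s)-\kappa^1(l)\|\leq4\eps\qquad\text{for }s\in[l,l+1].
\end{equation}
The elements $1+a\Gamma_-$ and $1+a'\Gamma_-$ are inverse to each other. With $a=a(t)$, $a'=a'(t)$ and $\zeta=\zeta(s)$, define
\begin{align*}
U&=\big(1+a(\Gamma_-+\zeta)\big)(1+a'\Gamma_-)=1+a\zeta(1+a'\Gamma_-),\\
U'&=(1+a\Gamma_-)\big(1+a'(\Gamma_-+\zeta)\big)=1+(1+a\Gamma_-)a'\zeta .
\end{align*}

\smallskip\noindent\emph{Step 2: $U(0,\cdot)$ represents $[u]$.}
For $x\in X_n$, let $\Pi_x$ be one fixed projection as in part (4) of Proposition \ref{prop:lattice}, for $Y=f_n(X_n)$ and $k=k_n$. Take it so large that $\zeta(0)=\Pi\zeta(0)\Pi$. The field $\Pi$ commutes with $a$, $a'$, $\Gamma_\pm$ and $\kappa^\lambda(0)$. Therefore
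\[
U(0,\cdot)=\big(1+a(\Pi\Gamma_-+\zeta(0))\big)(1+a\Pi\Gamma_-)^{-1}.
\]
The fields $e^\lambda=\Pi(\Gamma_-+\kappa^\lambda(0))$ are flat and have finite rank. We have $e^0=\Pi\Gamma_+$, and $e^1$ is within $4\eps$ of $\Pi\Gamma_-+\zeta(0)$ by \eqref{eq:near}. So Lemma \ref{lem:class} gives
\[
[U(0,\cdot)]=\langle e^1\rangle-\langle\Pi\Gamma_-\rangle=\langle\Pi\Gamma_+\rangle-\langle\Pi\Gamma_-\rangle=[u].
\]

\smallskip\noindent\emph{Step 3: the criterion applies to $U$.}
For $\sigma\in\Z^{N_n}$, put $w_k(\sigma)=\sigma/(k_n+k)$. For $w\in\R^{N_n}$, let $h(w)$ be the measure on $X_n$ that gives $y$ the weight $\max(3-\|w-f_n(y)\|_q,0)$. By the choice of $\rho$, its support has diameter at most $\rho$. Let $\nu_k(\sigma)\in P_\rho$ be the normalization of $h(w_k(\sigma))$, or any vertex if this measure is zero. If $D$ bounds the cardinality of the $\rho$-balls, then $\|h(w)-h(w')\|_1\leq2D\|w-w'\|_q$. So the normalization of $h$ is $4D$-Lipschitz on the set where $h$ has mass at least one.

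Let $x\in X_n$, $s\in[l,l+1]$ and $k,k'\in\{l,l+1\}$, and suppose that the $(\sigma,\sigma')$ entry of $\zeta_x(s)$ is non-zero. Then $\|\sigma-\sigma'\|_q\leq\deg g_n$. Moreover, for some $k''\in\{l,l+1\}$, both $w_{k''}(\sigma)$ and $w_{k''}(\sigma')$ lie within distance $1$ of $f_n(x)$. Changing $k''$ to $k$ or $k'$ moves these points by at most $c_n/(k_n+l)\leq1$. Thus $w_k(\sigma)$ and $w_{k'}(\sigma')$ lie within distance $2$ of $f_n(x)$, and
\[
\|w_k(\sigma)-w_{k'}(\sigma')\|_q\leq\frac{2c_n+\deg g_n}{k_n+l}\leq\frac1{\sqrt{1+l}}.
\]
At both points, $h$ gives $x$ weight at least one. It follows that
\[
x\in\supp\nu_k(\sigma)\cap\supp\nu_{k'}(\sigma'),\qquad\|\nu_k(\sigma)-\nu_{k'}(\sigma')\|\leq\frac{4D}{\sqrt{1+l}}.
\]

The field $\zeta(s)$ has finite rank, is Lipschitz in $s$, and is diagonal over $Z$. For a controlled $T\in\cO_r$, the operator $T\otimes1$ is diagonal over $\Sigma$. So the last display shows that $T(t)\zeta(s)$ is admissible in the sense of Definition \ref{def:adm}. Also, multiplying an admissible family on either side by $T\Gamma_-$ keeps it admissible. Approximating $a'$ by controlled paths and using Lemma \ref{lem:amplify}, we conclude that $U,U'\in1+\cD$.

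By \eqref{eq:near} and Lemma \ref{lem:invert}, $UU'-1$ has norm at most $1/2$, and $U'U-1$ is conjugate by $1+a\Gamma_-$ to a family of norm at most $1/2$. Both Neumann series converge, so $U$ is invertible in $1+\cD$. By Proposition \ref{prop:vanish} and Step 2, the class $[u]$ vanishes in $K_1(\cO_S)$ for some $S$. This establishes \eqref{eq:goal}, and with it the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008), 29--70.

\bibitem{Bl} B.~Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{BGH} J.~Brodzki, E.~Guentner and N.~Higson, \emph{A differential complex for CAT(0) cubical spaces}, Adv. Math. \textbf{347} (2019), 1054--1111.

\bibitem{CWY} X.~Chen, Q.~Wang and G.~Yu, \emph{The coarse Novikov conjecture and Banach spaces with Property (H)}, J. Funct. Anal. \textbf{268} (2015), 2754--2786.

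\bibitem{CN} Y.~C.~Chung and P.~W.~Nowak, \emph{Expanders are counterexamples to the $\ell^p$ coarse Baum--Connes conjecture}, J. Noncommut. Geom. \textbf{17} (2023), 305--331.

\bibitem{GLW} L.~Guo, K.~Li and Q.~Wang, \emph{$K$-theory of ghostly ideals for $\ell^p$-coarsely embeddable spaces}, arXiv:2511.22438.

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{JV} P.~Julg and A.~Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984), 194--215.

\bibitem{KY} G.~Kasparov and G.~Yu, \emph{The Novikov conjecture and geometry of Banach spaces}, Geom. Topol. \textbf{16} (2012), 1859--1880.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{SSH} W.~P.~Su, J.~R.~Schrieffer and A.~J.~Heeger, \emph{Solitons in polyacetylene}, Phys. Rev. Lett. \textbf{42} (1979), 1698--1701.

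\bibitem{WXYZ} J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{$\ell^p$-coarse Baum--Connes conjecture for $\ell^q$-coarse embeddable spaces}, arXiv:2411.15070.

\bibitem{WY} R.~Willett and G.~Yu, \emph{Higher index theory}, Cambridge University Press, 2020.

\bibitem{Yu97} G.~Yu, \emph{Localization algebras and the coarse Baum--Connes conjecture}, $K$-Theory \textbf{11} (1997), 307--318.

\bibitem{Yu98} G.~Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. \textbf{147} (1998), 325--355.

\bibitem{Yu00} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\bibitem{ZZ} J.~Zhang and D.~Zhou, \emph{$L^p$ coarse Baum--Connes conjecture and $K$-theory for $L^p$ Roe algebras}, J. Noncommut. Geom. \textbf{15} (2021), 1285--1322.

\end{thebibliography}
\end{document}
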